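\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\hth}{\hat{\boldsymbol{\theta}}}
\newcommand{\tth}{\tilde{\boldsymbol{\theta}}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\calM}{\mathcal{M}}

\title{A short proof of the consistency of thresholded ridge regression
with deterministic design matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shao and Deng (2012) showed that, in a linear model with a deterministic
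design matrix, thresholding the ridge regression estimator identifies the
large components of the projected parameter vector. We give a short,
self-contained proof of their theorem, with the same conditions and rates.
One application of Markov's inequality covers both normal and heavy-tailed
errors, and the resulting bound involves the rank of the design matrix but
not the number of covariates. The random variable used in this argument also
bounds the loss of the estimator. This yields the prediction rate stated by
Shao and Deng when the positive eigenvalues of the Gram matrix have the order
of the sample size. We show that their rate is false in general, and we
prove the sharp rate that replaces it.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the linear model
\begin{equation}\label{model}
\by=\bX\bbeta+\beps ,
\end{equation}
in which $\bX\neq\mathbf 0$ is a deterministic $n\times p$ matrix of rank
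$r$. The errors $\varepsilon_1,\ldots,\varepsilon_n$ are independent, with a
common distribution that has mean $0$ and variance $\sigma^2>0$ and does not
depend on $n$. If $p>n$, the data do not identify $\bbeta$, but they do
identify its projection $\bth$ onto the row space of $\bX$.

Shao and Deng (2012) proposed to estimate $\bth$ by setting to zero the small
components of the ridge regression estimator of Hoerl and Kennard (1970).
Their main result, on which their analysis of prediction rests, says that
this procedure separates the large components of $\bth$ from the small ones
with high probability. They proved it twice: by normal tail estimates in
their Theorem~2, and by the moment inequality of Whittle (1960) in their
Theorem~2A. A third argument, which splits the risk according to whether the
selection is correct, is given for the prediction rate in their Theorem~3.
Among later works, B\"uhlmann (2013) used their bias bound to construct
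tests. The closest results that we know are those of Zhang and Politis (2021,
2022) on a debiased version of the estimator. The selection theorem of Zhang
and Politis (2022) assumes polynomial growth of $p$ and a gap around the
threshold, and its error probability carries a factor of the order of $p$.

We replace the three arguments by one. Let $\bz$ be the random part of the
ridge regression estimator, let $\delta$ be a small fraction of the
threshold, and put $W=\sum_j(z_j/\delta)^k$ for an even integer $k$. The
selection succeeds when $W\le1$, and the loss caused by wrong selections is
at most a multiple of $W$. Thus only $EW$ has to be bounded, which is done by
a trace calculation. The two error models are handled by two choices of $k$.
We need no normal tail estimate, no appeal to Whittle's inequality and no
splitting of the risk, and we use no result of Shao and Deng (2012).

The ingredients are elementary, and several are borrowed. Deducing selection
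from a uniform bound on the estimation error is the plan of Shao and Deng
(2012). Bias and variance bounds like those in our Lemma~\ref{le1} appear in
Zhang and Politis (2022). Bounding a maximum by a sum of $k$th powers is
standard, and Zhang and Politis (2021) do so in this setting. Replacing a
dimension by a trace is familiar from effective rank inequalities; see
Minsker (2017). The componentwise analysis of the risk of thresholding goes
back to Donoho and Johnstone (1994), and Pathak and Ma (2024) applied it to
soft thresholded least squares with $p\le n$. Our contribution is the
reduction of all three results to $EW$, together with the correction
described next.

Theorems~2 and~2A of Shao and Deng (2012) are proved here at full strength.
Their Theorem~3 cannot be, because it is false as stated. It can fail
whenever the smallest positive eigenvalue of $\bX'\bX$ has order $n^\eta$
with $0<\eta<1$, and the prediction error may then diverge. It also fails in
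a degenerate case with heavy tails and no large component. Outside this
degenerate case, we prove a bound that equals theirs for $\eta=1$ and is
sharp for $0<\eta<1$.

The ridge regression estimator is treated in Section~\ref{sec2} and its
thresholded version in Section~\ref{sec3}. Section~\ref{sec4} contains the
counterexamples, and Section~\ref{sec5} the proofs.

\section{The projection and its ridge regression estimator}\label{sec2}

Since $\bX\bth=\bX\bbeta$, we have $\by=\bX\bth+\beps$. For $h>0$, let
\[
\bA=(\bX'\bX+h\bI_p)^{-1}\bX',\qquad \hth=\bA\by .
\]
The error of the ridge regression estimator $\hth$ is
\begin{equation}\label{decom}
\hth-\bth=\bb+\bz,\qquad \bb=-h(\bX'\bX+h\bI_p)^{-1}\bth,\qquad \bz=\bA\beps .
\end{equation}
Let $\lambda$ be the smallest positive eigenvalue of $\bX'\bX$, and put
$\mu=\lambda+h$. With $\|\cdot\|$ the Euclidean norm and $k\geq2$ an even
integer, define $m_k=\sup_{\|\bc\|=1}E(\bc'\beps)^k$.

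\begin{lemma}\label{le1}
Assume model \eqref{model} and $E\varepsilon_1^k<\infty$.
\begin{itemize}
\item[(i)] $\|\bb\|\le h\|\bth\|/\mu$, \ $\max_jEz_j^2\le\sigma^2/\mu$ \ and \
$\sum_{j=1}^pEz_j^k\le m_k\,r\,\mu^{-k/2}$.
\item[(ii)] $m_k\le k^kE\varepsilon_1^k$. For normal errors,
$m_k\le(k\sigma^2)^{k/2}$.
\end{itemize}
\end{lemma}

In asymptotic statements $n\to\infty$, and $p$, $\bX$, $\bth$ and $h=h_n$
depend on $n$, whereas the exponents and the constants $C_1,C_2$ below do
not. The conditions of Shao and Deng (2012) on the design and on the
projection are
\begin{align}
\lambda^{-1}&=O(n^{-\eta}),\qquad \eta\le1, \tag{C1}\label{c1}\\
\|\bth\|&=O(n^{\tau}),\qquad\ \ \tau<\eta. \tag{C2}\label{c2}
\end{align}

\section{The thresholded ridge regression estimator}\label{sec3}

For a vector $\mathbf x$, write $\calM_{\mathbf x,c}=\{j:|x_j|>c\}$. Given a
threshold $a>0$, the estimator $\tth$ has components
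$\tilde\theta_j=\hat\theta_j$ for $j\in\calM_{\hth,a}$ and $\tilde\theta_j=0$
otherwise. Let $q$ be the number of elements of $\calM_{\bth,a}$, and let
$v=\sum_{j:|\theta_j|\le a}|\theta_j|$. Both asymptotic results of this
section follow from one finite sample statement.

\begin{theorem}\label{th1}
Assume model \eqref{model} and $E\varepsilon_1^k<\infty$ for an even
$k\ge2$. Suppose that $0<\delta\le a/2$ and $h\|\bth\|\le\mu\delta$, and put
$\gamma=m_k\,r\,(\mu\delta^2)^{-k/2}$.
\begin{itemize}
\item[(i)] $P(\calM_{\bth,a+2\delta}\subset\calM_{\hth,a}\subset
\calM_{\bth,a-2\delta})\ge1-\gamma$.
\item[(ii)] If no $|\theta_j|$ lies in $(a-2\delta,a+2\delta]$, then
\[
E\|\tth-\bth\|^2\le \sigma^2q/\mu+av+h^2\|\bth\|^2/\mu^2+4a^2\gamma .
\]
\end{itemize}
\end{theorem}

\subsection{Variable selection}\label{sec3.1}

Write $N=\max(n,p)$ and $L=\log\log n$, and take
\[
a=a_n=C_1n^{-\alpha},\qquad u_n=1+L^{-1},
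\]
where $0<\alpha\le1/2$ and $C_1>0$. Fix $t>0$ and $C_2>0$. We consider two
cases.
\begin{itemize}
\item[(A)] The errors are normal, $p=O(e^{n^\nu})$ with $0<\nu<1$, and
\[
\alpha<(\eta-\nu-\tau)/3,\qquad h_n=C_2a_n^{-2}L^3\log N .
\]
\item[(B)] $E\varepsilon_1^k<\infty$ for a fixed even integer $k$,
$p=O(n^l)$ with $1\le l<k/6$, and, with $\xi=3l(t+1)/k$,
\[
\alpha\le(\eta-\xi-\tau)/3,\qquad h_n=C_2a_n^{-2}L^2N^{2\xi/(3l)} .
\]
\end{itemize}
In case (A) the estimator does not depend on $t$, so the conclusion below
holds for every $t>0$.

\begin{theorem}[Shao and Deng (2012), Theorems 2 and 2A]\label{th2}
Assume model \eqref{model}, conditions \eqref{c1} and \eqref{c2}, and either
{\rm(A)} or {\rm(B)}. Then
\begin{equation}\label{result1}
P(\calM_{\bth,a_nu_n}\subset\calM_{\hth,a_n}\subset\calM_{\bth,a_n/u_n})
=1-O(N^{-t}).
\end{equation}
\end{theorem}

Our proof includes the endpoint $\alpha=(\eta-\xi-\tau)/3$ of case (B), at
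which the original calculation leaves an extra factor $L^{3k}$.

Since $p$ does not appear in Theorem~\ref{th1}, its growth need not be
restricted if $h$ is chosen differently. For example, suppose that the errors
have moments of all orders, $h=1$ and $\alpha<\min(\eta/2,\eta-\tau)$. Under
\eqref{c1} and \eqref{c2}, Theorem~\ref{th1}(i) with $\delta=a_n/(2L+2)$ and
a large fixed $k$ shows that the event in \eqref{result1} has probability
$1-O(n^{-t})$, however large $p$ is.

\subsection{$L_2$-consistency}\label{sec3.2}

Let $q_n$ and $v_n$ be the values of $q$ and $v$ at $a=a_n$. Let $q_{n-}$ and
$q_{n+}$ be the sizes of $\calM_{\bth,a_nu_n}$ and $\calM_{\bth,a_n/u_n}$. The
performance of $\tth$ in prediction is measured by
\[
R_n=n^{-1}E\|\bX\tth-\bX\bth\|^2 ,
\]
and $\tth$ is called $L_2$-consistent if $R_n\to0$.

\begin{theorem}\label{th3}
In addition to the conditions of Theorem~\ref{th2}, assume that
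$q_{n+}-q_{n-}\to0$ and that the largest eigenvalue of $\bX'\bX$ is $O(n)$.
In case {\rm(A)}, and in case {\rm(B)} with $\tau\ge-\alpha$,
\begin{equation}\label{result2}
R_n=O(q_nn^{-\eta})+O(v_na_n)+O(h_n^2n^{-2(\eta-\tau)}).
\end{equation}
In case {\rm(B)} with $\tau<-\alpha$, the same holds after adding
$O(a_n^2N^{-t})$. In all cases $R_n\to0$ if $q_nn^{-\eta}\to0$ and
$v_na_n\to0$.
\end{theorem}

The case $\tau<-\alpha$ is degenerate, since then $\|\bth\|=o(a_n)$ and
eventually there is no component to select.

Theorem~3 of Shao and Deng (2012) has the same hypotheses, with no lower
bound on $\tau$, and assumes also $q_n/r\to0$ and $v_na_n\to0$. It asserts
that
\begin{equation}\label{claimed}
R_n=O(q_nn^{-1})+O(v_na_n)+O(h_n^2n^{-(1+\eta-2\tau)}).
\end{equation}
For $\eta=1$, \eqref{result2} and \eqref{claimed} coincide. For $\eta<1$, the
first and last terms of \eqref{result2} are larger by the factor
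$n^{1-\eta}$. The next section shows that this factor is necessary.

\section{Counterexamples}\label{sec4}

\subsection{Eigenvalues of different orders}

\begin{proposition}\label{pr1}
Let $0<\eta<1$ and $0\le\tau<\min(\eta,1/2)$, and let $\alpha,\nu>0$ satisfy
$3\alpha+\nu+\tau<\eta$. There are $\bX$ and $\bth$ that satisfy the
conditions of Theorem~\ref{th3} in case {\rm(A)}, with $p=2n$, $r=n$,
$q_n=\lfloor n^{2\tau}\rfloor$ and $v_n=0$, such that, for some $c>0$ and all
large $n$,
\[
R_n\ge c\,\{q_nn^{-\eta}+h_n^2n^{-2(\eta-\tau)}\}.
\]
\end{proposition}

Here $q_n/r\to0$ and $v_na_n=0$, so \eqref{claimed} is false for every
$\eta\in(0,1)$. The first term of the lower bound dominates if
$4\alpha<\eta$, and the second if $4\alpha>\eta$. Hence neither of the
corresponding terms in \eqref{result2} can be reduced. For $\eta=1/2$,
$\tau=1/3$ and $\alpha=\nu=1/30$, the right-hand side of \eqref{claimed}
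tends to $0$, while $R_n$ grows at least as fast as $n^{1/6}$.

The gap in the original proof is the step that carries the risk calculation
for $\hth$ over to $\tth$ on the event of correct selection. That calculation
works in the eigenbasis of $\bX'\bX$. Setting components to zero does not
respect this basis, and it can move error from a direction with eigenvalue of
order $n^\eta$ into one with eigenvalue of order $n$.

\subsection{Heavy tails with nothing to select}

The additional term in Theorem~\ref{th3} cannot be dropped, even if $\eta=1$.
Take $\bX=\sqrt n\,(\bI_n\ \ \mathbf 0_{n\times n})$, $\bth=\mathbf 0$ and
Student errors with $13$ degrees of freedom. Case (B) holds with $k=12$,
$l=t=\eta=1$, $\alpha=1/6$ and $\tau=-3$, and $h_n$ has order $n^{2/3}L^2$.
Since $\hat\theta_1=\sqrt n\,\varepsilon_1/(n+h_n)$,
\[
R_n\ge a_n^2\,P\{|\varepsilon_1|>a_n(n+h_n)/\sqrt n\}
\ge c\,n^{-1/3}(n^{1/3})^{-13}=c\,n^{-14/3}
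\]
for some $c>0$ and all large $n$. But $q_n=v_n=0$, so \eqref{claimed} would
give $R_n=O(n^{-20/3}L^4)$.

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Lemma \ref{le1}]
(i) The vector $\bth$ is spanned by eigenvectors of $\bX'\bX$ with
eigenvalues at least $\lambda$, so $\|\bb\|\le h\|\bth\|/\mu$ by
\eqref{decom}. The matrix $\bA\bA'$ has $r$ nonzero eigenvalues, each of the
form $x/(x+h)^2\le1/\mu$ with $x\ge\lambda$. Its diagonal entries are the
squared norms $s_j^2$ of the rows of $\bA$. Hence $\mu s_j^2\le1$ and
$\sum_j\mu s_j^2\le r$. It follows that $Ez_j^2=\sigma^2s_j^2\le\sigma^2/\mu$
and
\[
\sum_jEz_j^k\le m_k\sum_js_j^k\le m_k\,\mu^{-k/2}\sum_j\mu s_j^2
\le m_k\,r\,\mu^{-k/2}.
\]

(ii) For normal errors,
$m_k=1\cdot3\cdots(k-1)\,\sigma^k\le(k\sigma^2)^{k/2}$. In general we use the
classical expansion. Let $\|\bc\|=1$, and group the terms
$c_{i_1}\cdots c_{i_k}E(\varepsilon_{i_1}\cdots\varepsilon_{i_k})$ of
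$E(\bc'\beps)^k$ by the partition of $\{1,\ldots,k\}$ that records which
indices are equal. There are at most $k^k$ partitions. One with a block of
size $1$ contributes $0$. By H\"older's inequality, one with block sizes
$d_1,d_2,\ldots\ge2$ contributes at most
$E\varepsilon_1^k\prod_g\sum_i|c_i|^{d_g}\le E\varepsilon_1^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $W=\sum_j(z_j/\delta)^k$. By Lemma~\ref{le1}(i), $\|\bb\|\le\delta$ and
$EW\le\gamma$. Whenever $|z_j|\le\delta$, we have
$|\hat\theta_j-\theta_j|\le2\delta$ and therefore
\begin{equation}\label{chain}
|\theta_j|>a+2\delta\ \Longrightarrow\ |\hat\theta_j|>a\ \Longrightarrow\
|\theta_j|>a-2\delta .
\end{equation}

(i) If $W\le1$, then \eqref{chain} holds for every $j$. By Markov's
inequality, $P(W>1)\le\gamma$.

(ii) Let $S=\calM_{\bth,a}$. If $|z_j|\le\delta$, then \eqref{chain} and the
hypothesis show that $j$ is selected exactly when $j\in S$. Thus
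$\tilde\theta_j-\theta_j$ equals $b_j+z_j$ for $j\in S$ and $-\theta_j$ for
$j\notin S$. If $|z_j|>\delta$, we use $|\tilde\theta_j-\hat\theta_j|\le a$
and $2\delta\le a$ to get
\[
|\tilde\theta_j-\theta_j|\le a+2|z_j|\le 2a|z_j|/\delta
\le2a(|z_j|/\delta)^{k/2}.
\]
So, for every outcome,
\[
\|\tth-\bth\|^2\le\sum_{j\in S}(b_j+z_j)^2+\sum_{j\notin S}\theta_j^2+4a^2W .
\]
The second sum is at most $av$. By Lemma~\ref{le1}(i), the first has
expectation at most $h^2\|\bth\|^2/\mu^2+\sigma^2q/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $n$ be so large that $L\ge1$, and put $\delta=a_n/(2L+2)$. Then
\begin{equation}\label{delta}
a_n-2\delta=a_n/u_n,\qquad a_n+2\delta\le a_nu_n,\qquad
a_n/(4L)\le\delta\le a_n/2 .
\end{equation}
It suffices to check that, for a suitable even $k\ge4$,
\begin{equation}\label{check}
h_nn^{\tau-\eta}/\delta\to0\qquad\text{and}\qquad
m_k(h_n\delta^2)^{-k/2}=O(N^{-t-1}).
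\end{equation}
Indeed, the first relation, \eqref{c1} and \eqref{c2} give
$h_n\|\bth\|\le\mu\delta$ for large $n$. The second and $r\le N$ give
\begin{equation}\label{gamma}
\gamma=r\,m_k(h_n\delta^2)^{-k/2}(h_n/\mu)^{k/2}=O\{N^{-t}(h_n/\mu)^2\}.
\end{equation}
As $h_n<\mu$, \eqref{result1} then follows from Theorem~\ref{th1}(i) and
\eqref{delta}.

In case (A), $h_nn^{\tau-\eta}/\delta=O(n^{3\alpha+\nu+\tau-\eta}L^4)\to0$.
Take $k=2\lceil\log N\rceil\le4\log N$. Since
$h_n\delta^2\ge C_2L(\log N)/16$, Lemma~\ref{le1}(ii) gives, for large $n$,
\[
m_k(h_n\delta^2)^{-k/2}\le\{64\sigma^2/(C_2L)\}^{\lceil\log N\rceil}
\le N^{-t-1}.
\]

In case (B), $N=O(n^l)$, so
$h_nn^{\tau-\eta}/\delta=O(n^{3\alpha+2\xi/3+\tau-\eta}L^3)
=O(n^{-\xi/3}L^3)\to0$. Take the given $k$, which exceeds $6$. Then $m_k$ is
bounded by Lemma~\ref{le1}(ii), and $h_n\delta^2\ge C_2N^{2(t+1)/k}/16$. This
proves \eqref{check}.
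\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Keep the same $\delta$ and $k$. The integer $q_{n+}-q_{n-}$ is eventually
$0$, so by \eqref{delta} Theorem~\ref{th1}(ii) applies for large $n$. The
largest eigenvalue of $\bX'\bX$ is $O(n)$, and therefore
\[
R_n=O(E\|\tth-\bth\|^2)
=O(q_nn^{-\eta}+v_na_n+h_n^2n^{-2(\eta-\tau)}+a_n^2\gamma).
\]
By \eqref{gamma}, $a_n^2\gamma$ is both $O(a_n^2N^{-t})$ and
$O(h_n^2n^{-2\eta-2\alpha-t})$. The latter is $O(h_n^2n^{-2(\eta-\tau)})$ if
$2\alpha+t\ge-2\tau$. This inequality holds when $\tau\ge-\alpha$, and in
case (A) it can be arranged by increasing $t$. The last assertion follows
because $h_nn^{\tau-\eta}\to0$ by \eqref{check}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Let $n$ be large and $q=\lfloor n^{2\tau}\rfloor$, so that $2q<n$. With $q$
copies of $\bB$, set
\[
\bX=\bigl(\operatorname{diag}(\bB,\ldots,\bB,\sqrt n\,\bI_{n-2q})\ \ \
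\mathbf 0_{n\times n}\bigr),\qquad
\bB=\begin{pmatrix}\sqrt n&\sqrt n\\ n^{\eta/2}&-n^{\eta/2}\end{pmatrix}.
\]
Let $\beta_j=1$ for $j\in S=\{1,3,\ldots,2q-1\}$ and $\beta_j=0$ otherwise.
The row space of $\bX$ is $\mathbb R^n\times\{\mathbf 0\}$, so $\bth=\bbeta$.
The matrix $\bB'\bB$ has eigenvectors $(1,1)'$ and $(1,-1)'$, with
eigenvalues $2n$ and $2n^\eta$. Thus $\lambda=2n^\eta$, the largest
eigenvalue of $\bX'\bX$ is $2n$, $\|\bth\|\le n^\tau$, $q_{n-}=q_n=q_{n+}=q$
and $v_n=0$. All the conditions hold.

The diagonal entries of a function $f(\bB'\bB)$ equal
$\{f(2n)+f(2n^\eta)\}/2$. We apply this with $f(x)=h_n/(x+h_n)$ for the bias
and with $f(x)=x/(x+h_n)^2$ for the variance. Since $2\alpha<\eta$, we have
$h_n\le n^\eta$ for large $n$. So for $j\in S$ the error
$e_j=\hat\theta_j-\theta_j$ satisfies
\[
Ee_j^2=Ez_j^2+b_j^2\ge\sigma^2n^{-\eta}/9+h_n^2n^{-2\eta}/36 .
\]

Let $G$ be the event $\calM_{\hth,a_n}=S$. By Theorem~\ref{th2},
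$P(G^c)\to0$. Because $e_j$ is normal, $Ee_j^4\le3(Ee_j^2)^2$. The
Cauchy--Schwarz inequality then gives
$E(e_j^2I_{G^c})\le\{3P(G^c)\}^{1/2}Ee_j^2\le Ee_j^2/2$ for large $n$. On
$G$, the $j$th component of $\bX(\tth-\bth)$ is $\sqrt n\,e_j$ for each
$j\in S$. Hence
\[
R_n\ge\sum_{j\in S}E(e_j^2I_G)
\ge\frac q2\Bigl(\frac{\sigma^2n^{-\eta}}9+\frac{h_n^2n^{-2\eta}}{36}\Bigr),
\]
and the result follows from $q\ge n^{2\tau}/2$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item \textsc{B\"uhlmann, P.} (2013). Statistical significance in
high-dimensional linear models. \emph{Bernoulli} \textbf{19} 1212--1242.
\item \textsc{Donoho, D. L.} and \textsc{Johnstone, I. M.} (1994). Ideal
spatial adaptation by wavelet shrinkage. \emph{Biometrika} \textbf{81}
425--455.
\item \textsc{Hoerl, A. E.} and \textsc{Kennard, R. W.} (1970). Ridge
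regression: Biased estimation for nonorthogonal problems.
\emph{Technometrics} \textbf{12} 55--67.
\item \textsc{Minsker, S.} (2017). On some extensions of Bernstein's
inequality for self-adjoint operators. \emph{Statist. Probab. Lett.}
\textbf{127} 111--119.
\item \textsc{Pathak, R.} and \textsc{Ma, C.} (2024). On the design-dependent
suboptimality of the Lasso. arXiv:2402.00382.
\item \textsc{Shao, J.} and \textsc{Deng, X.} (2012). Estimation in
high-dimensional linear models with deterministic design matrices.
\emph{Ann. Statist.} \textbf{40} 812--831.
\item \textsc{Whittle, P.} (1960). Bounds for the moments of linear and
quadratic forms in independent variables. \emph{Theory Probab. Appl.}
\textbf{5} 302--305.
\item \textsc{Zhang, Y.} and \textsc{Politis, D. N.} (2021). Debiased and
threshold ridge regression for linear model with heteroskedastic and
dependent error. arXiv:2110.13498.
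\item \textsc{Zhang, Y.} and \textsc{Politis, D. N.} (2022). Ridge regression
revisited: Debiasing, thresholding and bootstrap. \emph{Ann. Statist.}
\textbf{50} 1401--1422. arXiv:2009.08071.
\end{list}

\end{document}
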